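\documentclass[prb,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rational Hall conductance from geometric phases in Josephson
junction arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every rational multiple of $4e^2/h$ is the Hall conductance of a
periodic array made of ordinary Josephson junctions and capacitors, with
static gate charges and fluxes. The energy gap is proved, uniformly in the
size of the array and without a mean field approximation. The gap and the
conductance survive weak disorder in all circuit parameters, and the even
integers occur with a nondegenerate ground state. The arrays have a specially
designed unit cell.
\end{abstract}

\maketitle

Because charges and vortices in a Josephson junction array see each other as
magnetic flux, quantum Hall states have long been expected in such
arrays~\cite{early}. Ao, Tan, and Zhu~\cite{ao} took the periodic potential
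into account. They treated the vortices as hard-core bosons on a lattice,
attached $2m+1$ fluxes to each, and obtained
$\sigma_H=(2m+1+1/t_r)\,4e^2/h$, with $t_r$ an integer of the Hofstadter
problem. This argument holds if the mean field gap is a gap of the actual
array, which it cannot decide. Numerical work on lattice bosons supports some
of these states~\cite{numerics}.

Later analytic results concern other Hamiltonians. Commuting projectors with
finitely many states per site have no Hall conductance~\cite{kf}. DeMarco and
Wen~\cite{dw} reached integer values with rotors, using a Hamiltonian
discontinuous in the phases. The closest work to ours is that of Han and
Chen~\cite{hc}, who solved by perturbation theory models of Geraedts and
Motrunich~\cite{gm} with arbitrary rational conductance. Those models contain
noncompact link variables and many-variable cosines that a network of junctions
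does not provide. The recent proofs of the Laughlin gap~\cite{laughlin} apply
to interactions projected to a Landau level or a related flat band, and the
gap results of Ref.~\cite{fell} for two-body blockade models concern $Z_2$
order without a Hall effect. To our knowledge a gap with nonzero Hall
conductance has not been established, at any value, for the circuit
Hamiltonian of an extended array. We establish it here for all rational values.
We first solve a model in which the conductance comes from geometric phases,
then build that model from junctions and capacitors, and finally prove that the
errors of the construction leave the gap open.

The array is an $L\times L$ torus of unit cells, each with finitely many
superconducting islands. Its Hamiltonian is
\begin{equation}
H=(n-\bar n)^TC^{-1}(n-\bar n)
-\sum_{(a,a')}E_{aa'}\cos(\theta_a-\theta_{a'}-A_{aa'})\;,
\label{array}
\end{equation}
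where $n_a=-i\partial/\partial\theta_a$ counts the Cooper pairs on island $a$,
$\bar n_a$ is its gate charge, and a factor $2e^2$ is absorbed in $C$. We call
$C$ physical if it describes a network of capacitors of bounded length: it has
finite range, nonpositive off-diagonal entries, and positive row sums. The gate
charges drop out of the classical equations of motion, and act only through
geometric phases. As in Ref.~\cite{ao}, the effect we seek is a quantum one.

To define the conductance, add a twist $\phi_\mu$, $\mu=1,2$, to the phase of
each junction that crosses a seam of the torus in direction $\mu$. Suppose the
lowest $d$ levels are separated from the rest for all $\phi$. Their states then
form a bundle over the torus of twists, with a Chern number $c_1$, and the Kubo
conductance averaged over these states and over $\phi$ is~\cite{ntw}
\begin{equation}
\sigma_H=\frac{4e^2}{h}\,\frac{c_1}{d}\;.
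\label{kubo}
\end{equation}
Its sign depends on an orientation, which we fix below.

We shall compare the array with a solvable Hamiltonian $H_0=\sum_xh_x$.
Distances between cells are taken in the maximum norm. Each $h_x\ge0$ may be
unbounded, and acts on the square $B_x$ of radius $r$ about the cell $x$.
Let $P_x$ project on its kernel. For a region $X$ let $H_X$ be the sum of the
$h_x$ with $B_x\subset X$, let $P_X$ project on the kernel of $H_X$, and let
$X^+$ be $X$ enlarged by $2r$. We call $H_0$ a reference Hamiltonian if
\begin{enumerate}
\item[(i)] $h_x\ge1-P_x$ and $[h_x,P_y]=0$ for all $x,y$;
\item[(ii)] $P_{X^+}OP_{X^+}$ is a multiple of $P_{X^+}$ for every bounded $O$
acting on a rectangle $X$ with sides at most $L/2$.
\end{enumerate}
The second condition is local topological order~\cite{bhm}. Throughout, $L$ is
large, unbounded expressions are quadratic forms on the states of finite
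charging energy, and $|V|\le H$ means $-H\le V\le H$. A product of local
unitaries is called layered if it has a bounded number of layers, with disjoint
supports within each layer.

To obtain such a Hamiltonian, fix integers $p$ and $q\ge1$. We split the Cooper
pair into $q$ parts as in Ref.~\cite{levin}. Put one large grain, of phase
$\theta_x$, in each cell, and a variable $m_l\in\{0,\dots,q-1\}$ on each link
$l=(x,\mu)$ from $x$ to $x+\hat\mu$. Let
$\beta_l=\theta_{x+\hat\mu}-\theta_x$, plus $\phi_\mu$ if $l$ crosses the seam.
We identify a wave function $\psi_m(\theta)$ with
$\sum_m\psi_m(\theta)e^{im\cdot\alpha}$, where $\alpha_l$ runs over the $q$
solutions of $q\alpha_l=\beta_l$ modulo $2\pi$. When $\alpha$ follows $\theta$
continuously,
\begin{equation}
G_x\equiv-iq\frac{\partial}{\partial\theta_x}
=qn_x+\sum_{l\ {\rm into}\ x}m_l-\sum_{l\ {\rm out\ of}\ x}m_l\;.
\label{G}
\end{equation}
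The plaquette fluxes
$\Phi_x=\alpha_{x,1}+\alpha_{x+\hat1,2}-\alpha_{x+\hat2,1}-\alpha_{x,2}$ are
multiples of $2\pi/q$ and commute with all $G_y$.

The geometric phases come from pumps, finite systems whose state follows the
phases of three grains. Circuit elements with a Chern number~\cite{pumps}, and
quantum networks of them~\cite{kashuba}, are known. We need one with exactly
uniform Berry curvature (compare Ref.~\cite{varjas}). Let $\rho$ be the sixfold
convolution of the indicator function of $[-\frac12,\frac12]$. It is even, and
its Fourier transform has multiple zeros at the nonzero multiples of $2\pi$.
Poisson summation gives $\sum_z\rho(t-z)=1$ and $\sum_zz\rho(t-z)=t$, with
$z\in\mathbb Z$. Since $\rho$ is $C^4$, is positive on $(-3,3)$, and vanishes
as a fifth power at $\pm3$, its square root is $C^2$. With a partition of unity
we write $\rho=\sum_jf_j^2$, where the finitely many $f_j$ are real $C^2$
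functions, each supported in an interval shorter than $1$. Define a vector $u$
by $u_j(t,\chi)=\sum_zf_j(t-z)e^{iz\chi}$. Each of these sums has at most one
nonzero term, so that
\begin{equation}
\langle u|u\rangle=1\;,\qquad u(t+1,\chi)=e^{i\chi}u(t,\chi)\;,\qquad
\langle u|du\rangle=it\,d\chi\;.
\label{pump}
\end{equation}

We put two pumps in each plaquette $x$, one on each triangle, with
\[
(t,\chi)=(\alpha_{x,1}/2\pi,\;p\beta_{x+\hat1,2})
\quad\text{and}\quad
(t,\chi)=(\alpha_{x,2}/2\pi,\;-p\beta_{x+\hat2,1})\;.
\]
This is the cup product pattern of the group cohomology
models~\cite{cglw,dw}. The projectors $\pi_\triangle=|u\rangle\langle u|$ are
single valued, and the total Berry curvature is
\begin{equation}
\frac{p}{2\pi q}\sum_x\left(d\beta_{x,1}\wedge d\beta_{x+\hat1,2}
-d\beta_{x,2}\wedge d\beta_{x+\hat2,1}\right)
=\frac{p}{\pi q}\,d\phi_1\wedge d\phi_2\;.
\label{curv}
\end{equation}
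To see the equality, shift the phases by linear functions of $\phi$ so that
$\beta_{x,\mu}=\theta_{x+\hat\mu}-\theta_x+\phi_\mu/L$ on every link. A
triangle with corners $1,2,3$ in counterclockwise order contributes
$d\theta_1\wedge d\theta_2+d\theta_2\wedge d\theta_3+d\theta_3\wedge d\theta_1$
to the sum, and these terms cancel between neighbors. The mixed terms are sums
of lattice gradients and vanish. Each of the $L^2$ plaquettes leaves
$2\,d\phi_1\wedge d\phi_2/L^2$. The grains therefore feel no curvature, while
the twists do.

Let $\Pi_x$ project on the states in which the six pumps touching $x$ are in
$u$ and the four fluxes around $x$ vanish. For $\Omega\ge1$ we set
\begin{equation}
h^0_x=D_x^2+\Omega(1-\Pi_x)\;,\qquad D_x=G_x-{\cal A}_x\;,\qquad
{\cal A}_x=\sum_{\triangle\ni x}[\pi_\triangle,[\pi_\triangle,G_x]]\;.
\label{model}
\end{equation}
Here ${\cal A}_x$ is a $C^1$ matrix function of $(\theta,\alpha)$, and $D_x$
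commutes with every $\pi_\triangle$ and every flux. The unitary
$T_x(\lambda)=e^{-i\lambda D_x/q}$ raises $\theta_x$ by $\lambda$ and carries
the pumps along by parallel transport. On the range of $\Pi_x$, all pumps that
depend on both $\theta_x$ and $\theta_y$ are in $u$, and their curvatures cancel
by Eq.~(\ref{curv}). Hence $T_x$ commutes there with every $T_y$. This gives
$[h^0_y,P^0_x]=0$, where $P^0_x$ projects on the kernel of $h^0_x$.

The rest of (i) and (ii) concerns regions in which the twist can be gauged
away, so take $\phi=0$. For $\theta\in[0,2\pi)^{L^2}$ let ${\cal W}(\theta)$ be
the transport from $0$ to $\theta$ that raises the phases one at a time, in a
layered order. Each factor is a matrix on nearby links and pumps and depends
only on nearby phases. On the range of $\Pi_x$ we may move $T_x$ through the
other factors. Thus ${\cal W}^\dagger T_x{\cal W}$ is a plain translation of
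$\theta_x$, accompanied by the matrix $T_x(2\pi)$ at $\theta=0$ whenever
$\theta_x$ passes $2\pi$. At $\theta=0$ the $\alpha_l$ are $Z_q$ variables, and
the pump states $u(t,0)$ are single valued functions of them. The matrix
$T_x(2\pi)$ shifts the four $\alpha_l$ at $x$ by $\pm2\pi/q$, which is the star
operator of the $Z_q$ toric code~\cite{kitaev}. It also multiplies by
$\exp(-i\sum_\triangle\int t\,d\chi)$. Four pumps contribute, and with
$y=x-\hat1-\hat2$,
\[
\sum_\triangle\int t\,d\chi
=p\left[\alpha_{y,1}+\Big(\alpha_{y+\hat1,2}+\frac\pi q\Big)
-\Big(\alpha_{y+\hat2,1}+\frac\pi q\Big)-\alpha_{y,2}\right]=p\,\Phi_y\;,
\]
which vanishes modulo $2\pi$ on the range of $\Pi_x$. The $q$th power of the
star is $1$, so $D_x$ has integer spectrum on this range. This proves (i).

Next rotate each pump, conditionally on its link variable, so that $u(t,0)$
becomes a fixed vector. After this rotation and ${\cal W}$, the projector
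$P^0_x$ fixes the states of one grain and six pumps, and imposes one star and
four plaquette conditions of the toric code. That code obeys (ii). Indeed, a
product of clock and shift operators in a rectangle either violates an adjacent
condition, or consists of closed loops and is a product of stars and plaquettes
in or next to the rectangle. Layered unitaries enlarge supports by a bounded
distance, so (ii) holds for $\sum_xh^0_x$ once $r$ exceeds an absolute
constant. We also see that there are $d=q^2$ ground states at $\phi=0$.

For any twist, the ground states are the states with zero fluxes and all pumps
in $u$ that are covariantly constant in $\theta$. Equation~(\ref{curv}) has no
mixed components, so parallel transport in $\phi$ takes ground states to ground
states. It defines a connection on a bundle of rank $q^2$, whose curvature is
(\ref{curv}) times the unit matrix. Any connection may be used to compute a
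Chern number. Choosing the orientation, we have
\begin{equation}
d=q^2\;,\qquad c_1=\frac{q^2}{2\pi}\,\frac{p}{\pi q}\,(2\pi)^2=2pq\;.
\label{chern}
\end{equation}

We now map this model onto a circuit. Fix a tolerance $\epsilon>0$. We shall
choose four large energies $\Omega,\Delta,\Lambda,\Gamma$, in this order. A
constant in $O(\cdot)$ may depend on earlier choices, but never on $L$ or
$\phi$. With $M_x=\Omega(1-\Pi_x)-{\cal A}_x^2$ we have
$G_x^2+M_x=h^0_x+D_x{\cal A}_x+{\cal A}_xD_x$. Put $\psi'=(1-\Pi_x)\psi$. Since
$\Pi_x{\cal A}_x\Pi_x=0$ and $[D_x,{\cal A}_x]$ is bounded,
\[
|\langle D_x\psi|{\cal A}_x\psi\rangle|
=|\langle D_x\psi|{\cal A}_x\psi'\rangle
+\langle\psi'|D_x{\cal A}_x\Pi_x\psi\rangle|
\le O(1)\,\|\psi'\|\,(\|D_x\psi\|+\|\psi\|)\;,
\]
which is at most $O(\Omega^{-1/2})\langle\psi|1+h^0_x|\psi\rangle$. In the
basis of the $m_l$, $M_x$ is a finite matrix on the link and pump variables
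within distance $1$ of $x$. Its entries are continuous periodic functions of
nearby $\beta_l$. We take $\Omega$ large and then approximate $M_x$ uniformly by
a Hermitian trigonometric polynomial $M'_x$, so that
\begin{equation}
|G_x^2+M'_x-h^0_x|\le\tfrac14\epsilon\,(1+h^0_x)\;.
\label{step1}
\end{equation}

Up to a constant, $M'_x$ is a finite sum of terms
\begin{equation}
-w\left[2N\big(|s\rangle\langle s|+|s'\rangle\langle s'|\big)
+\big(e^{i\gamma+ik\cdot\theta}|s'\rangle\langle s|+{\rm H.c.}\big)\right],
\qquad w>0\;.
\label{term}
\end{equation}
Here $s,s'$ are configurations of the variables of $M_x$, the integers $k_y$
sum to zero, and twists are understood. The integer $N$ will be fixed below by
$s,s',k$. To get this decomposition, first match the entries with $s\ne s'$ or
$k\ne0$. What remains is a constant diagonal matrix. It is negative after a
multiple of the identity is subtracted, and is then a sum of terms with $s=s'$,
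$k=0$, $\gamma=0$. We call each term a process $g$, located at $x$. We generate
it with a clock, adapting the perturbative gadgets of Ref.~\cite{gadgets} to
conserved charges.

Besides the grains, the circuit has small islands, grouped into units of three
kinds. Each unit lies within one cell. A \emph{register} represents a link or
pump variable, and holds one pair on a set of islands with one island per value.
If the variable differs in $s$ and $s'$, we add to its register an island
private to $g$, joined by junctions to the initial and the final island. This
gives two moves. A \emph{shuttle} consists of two islands private to $g$, holds
at most one pair, and forms a chain of three junctions between two grains. It
gives three moves and one factor $e^{i(\theta_y-\theta_{y'})}$ of
$e^{ik\cdot\theta}$. If $s=s'$ and $k=0$ we use one shuttle from a grain to
itself. Performing the $N$ moves unit by unit gives configurations
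$s=s_0,s_1,\dots,s_N=s'$. They satisfy $s_{j-1}\ne s_{j+1}$, and a private
island is occupied in $s_1$ and in $s_{N-1}$. Finally, the \emph{clock} of $g$
is a ring of $N+1$ islands $0,\dots,N$, joined by junctions and holding one
pair.

The units of $g$ are its clock, its shuttles, and all registers of $M_x$. Two
processes are rivals if they share a register. We impose two rules. When the
clock of $g$ is at $0$, its private islands are empty. When it is at $j\ge1$,
each of its other units is as in $s_{j-1}$ or $s_j$, and the clocks of its
rivals are at $0$.

Charging energies can enforce all of this. Write $n_Y$ for the charge on a set
$Y$ of small islands. We use the constraints $n_a(n_a-1)$ for each small
island, $(n_Y-1)^2$ for each register or clock $Y$, and $n_Y(n_Y-1)$ for each
shuttle $Y$. The rules are lists of statements that, when a clock is at $j$, a
subset $Y$ of one other unit is empty, or is occupied. For these we use,
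respectively,
\[
\Sigma(\Sigma-1)\ \ \text{with}\ \ \Sigma=n_Y+n_j\;,\qquad
(\Sigma-1)(\Sigma-2)\ \ \text{with}\ \ \Sigma=n_Y+\sum_{j'\ne j}n_{j'}\;,
\]
where $j,j'$ are islands of that clock. Every constraint takes nonnegative
integer values, and they all vanish exactly on the allowed configurations. Let
$F$ be the sum of the constraints other than those for single islands. Its
quadratic part $\sum F_{aa'}n_an_{a'}$ has $F_{aa'}\ge0$.

Let $\kappa_{xa}=m/q$ if $a$ is island $m$ of a link into $x$, let
$\kappa_{xa}=(q-1-m)/q$ for a link out of $x$, and let $\kappa_{xa}=0$
otherwise. With $\tilde n_x=n_x+\sum_a\kappa_{xa}n_a$, Eq.~(\ref{G}) extends to
all charge states as $G_x=q\tilde n_x-2(q-1)$. Consider
\begin{equation}
H'=\sum_xG_x^2+\Gamma\sum_an_a(n_a-1)+\Lambda F+\sum_gJ_g\;.
\label{ideal}
\end{equation}
The term $J_g$ contains the junctions of $g$ and an energy $2\Delta$ per pair on
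its clock islands $1,\dots,N$. All tunneling amplitudes are $-\Delta$, except
those from clock island $0$ to $1$ and to $N$. These are
$-\sqrt{(2N+1)w\Delta}$, the second multiplied by $e^{-i\gamma}$.

Let $\Theta_g$ project on the states satisfying all constraints that involve
only the units of $g$ and the clocks of its rivals. These include every
constraint that involves a unit of $g$. Let $I_g\le\Theta_g$ require in addition
that the clock of $g$ be at $0$. On the range of $\Theta_g-I_g$ the units of $g$
have the $2N$ states $(j,s_{j-1})$ and $(j,s_j)$. The junctions join them in a
chain, whose ends are joined to $(0,s)$ and $(0,s')$. Therefore
\[
\Theta_gJ_g\Theta_g=\Delta K_g+\sqrt\Delta\,(\tau_g+\tau_g^\dagger)\;,
\]
where $\tau_g$ takes $(0,s)$ and $(0,s')$ to the two ends. The matrix $K_g$ acts
on the chain, with $2$ on the diagonal and $-1$ times a phase between neighbors.
The phases multiply to $e^{ik\cdot\theta}$. So $K_g$ is positive definite on the
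chain, and the corner entries of its inverse are $2N/(2N+1)$ on the diagonal and
$e^{\pm ik\cdot\theta}/(2N+1)$ off it. When the nearby clocks are at $0$,
$-\tau_g^\dagger K_g^{-1}\tau_g$ is exactly the term (\ref{term}).

Both $K_g$ and $\tau_g$ commute with every constraint, and $K_g$ commutes with
every $I_{g'}$. For $g'\ne g$, $K_{g'}$ commutes with $K_g$ and $\tau_g$,
because the products vanish for rivals and the operators otherwise move pairs
in different units. Divide each constraint energy in Eq.~(\ref{ideal}) equally
among the $g$ for which it enters $\Theta_g$, and let $R_g$ be $\Delta K_g$ plus
these shares. For $\Gamma\ge\Lambda\ge\Delta$, $R_g$ vanishes on the range of
$I_g$ and is at least a fixed multiple of $\Delta$ on the complement.

Let $I_x$ be the product of the $I_g$ over the processes that use a register of
$M_x$. Let $\hat I_x$ be the product over all processes within distance $10$ of
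$x$. The reference Hamiltonian $H_0$ for the circuit has the terms
\begin{equation}
h_x=h^0_xI_x+G_x^2(1-I_x)+\frac1{21^2}\sum_{|g-x|\le10}R_g\;.
\label{ref}
\end{equation}
The operator $h^0_xI_x$ commutes with all constraints and all $I_g$, since
clocks at $0$ allow every value of the variables. Hence $P_x=P^0_x\hat I_x$, and
$h_x\ge1-P_x$ for large $\Delta$. Each piece of Eq.~(\ref{ref}) commutes with
$\hat I_y$. It either shares no island with $P^0_y$, or reduces to $h^0_x$ or to
zero on the range of $\hat I_y$. This proves (i). Compressing an operator to the
allowed states with all its clocks at $0$ gives an operator on the grains and
variables of the same region, so (ii) is inherited from the model. The ground
states are those of the model with all clocks at $0$, and Eq.~(\ref{chern})
still holds.

To compare $H'$ with $H_0$ we use an elementary bound. If $O$ is bounded and
Hermitian, and $I$ is a projector with $IOI=0$ and $h\ge E(1-I)$, then
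$|\langle\psi|O|\psi\rangle|\le2\|O\|\,\|\psi\|\,\|(1-I)\psi\|$, and so
\begin{equation}
|O|\le\|O\|\,E^{-1/2}(1+h)\;.
\label{block}
\end{equation}
Let $\xi_x=\sum_{g\ {\rm at}\ x}(K_g^{-1}\tau_g-{\rm H.c.})$ and
$\xi=\sum_x\xi_x$, and form the layered product
$U=\prod_x\exp(\xi_x/\sqrt\Delta)$. It commutes with all constraints. Since
$[\xi,K_g]=-(\tau_g+\tau_g^\dagger)$,
\[
U\Theta_gJ_g\Theta_gU^\dagger=\Delta K_g+\tfrac12[\xi,\tau_g+\tau_g^\dagger]
+[\zeta,K_g]+O(\Delta^{-1/2})\;.
\]
Here $\zeta$ is a sum of commutators $\pm\frac12[\xi_x,\xi_y]$ due to the
ordering, and the remainder is local and small in operator norm. Between two
factors $\hat I_x$, the term with $\zeta$ vanishes because $K_gI_g=0$. In the
other commutator only the part of $\xi$ belonging to $g$ can return its clock to
$0$, and it gives $-\tau_g^\dagger K_g^{-1}\tau_g$. By Eq.~(\ref{block}), the
terms of order one, summed over $g$ at $x$, equal $M'_xI_x$ plus a constant, up
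to $O(\Delta^{-1/2})(1+h_x)$.

The same bound holds for $UG_x^2U^\dagger-G_x^2$, because $[G_x,\xi_y]$ is
bounded and $G_x^2\le O(1)(1+h_x)$. The rest, $J_g-\Theta_gJ_g\Theta_g$, is
bounded by $O(\Lambda^{-1/2})$ times one plus the constraint energy in $R_g$.
This follows from Eq.~(\ref{block}) for the junctions, and from
$|n_a|\le1+n_a(n_a-1)$ for the linear terms. Conjugation by $U$ preserves this
bound. Take $\Delta$ and then $\Lambda$ large and use Eq.~(\ref{step1}). Up to a
constant, $UH'U^\dagger-H_0$ is then a sum of local terms bounded by
$\frac12\epsilon(1+h_x)$, for every $\Gamma\ge\Lambda$.

It remains to produce the charging energy of $H'$ with capacitors. We define $C$
by its quadratic form in the island potentials $\eta$,
\begin{align}
\eta^TC\eta={}&\frac1{q^2}\sum_x\eta_x^2
+\frac1\Gamma\sum_a\Big[\sum_x\kappa_{xa}(\eta_a-\eta_x)^2
+\Big(1-\sum_x\kappa_{xa}\Big)\eta_a^2\Big]\nonumber\\
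&-\frac{\Lambda}{\Gamma^2}\sum_{a,a'}F_{aa'}\eta_a\eta_{a'}\;.
\label{cap}
\end{align}
Since $F_{aa'}\ge0$ and $\sum_x\kappa_{xa}\le1-1/q$, this $C$ is physical for
large $\Gamma$. The potentials conjugate to $(\tilde n_x,n_a)$ are $\eta_x$ and
$\eta_a-\sum_x\kappa_{xa}\eta_x$. In these variables $C=C_0+C_1$, with
$C_0={\rm diag}(q^{-2},\Gamma^{-1})$. The matrix $C_1$ has finite range. Its
grain block is $O(\Gamma^{-1})$, its mixed block is $O(\Gamma^{-2})$, and its
small island block is $-\Lambda F_{aa'}/\Gamma^2$. Thus
$C_0^{-1}C_1=O(\Gamma^{-1})$. The Neumann series gives
$C^{-1}={\rm diag}(q^2,\Gamma\delta_{aa'}+\Lambda F_{aa'})$, up to entries of
size $O(\Gamma^{-1})e^{-2|x-y|}$ between the cells $x$ and $y$. The leading part
is the quadratic part of $H'$, and a periodic choice of $\bar n$ reproduces the
linear part exactly.

The square of each of these charges in cell $x$ is at most $O(1)(1+h_x)$,
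uniformly in $\Gamma$, and $U$ changes the charge by a bounded local operator.
For large $\Gamma$ we thus have an array (\ref{array}) with
\begin{equation}
UHU^\dagger={\rm const}+H_0+\sum_{x,y}V_{xy}\;,\qquad
|V_{xy}|\le\epsilon\,e^{-|x-y|}\,(1+H_{B_x\cup B_y})\;,
\label{pert}
\end{equation}
where $V_{xy}$ acts on $B_x\cup B_y$. The number of islands per cell depends on
$\epsilon$, but $r$ is an absolute constant. We may leave some slack in the
bound. It then persists under all sufficiently small changes of $E_{aa'}$,
$A_{aa'}$, $\bar n$ and $C$ of bounded range, periodic or not. For $C$ this
follows from one more Neumann series.

We now show that Eq.~(\ref{pert}) implies a gap when $\epsilon$ is below a
threshold that depends only on $r$. The theorems of Ref.~\cite{bhm} require
perturbations small in operator norm, and those of Ref.~\cite{yarotsky} require
a product ground state, so neither applies. We take the local rotation from the
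former, and relative bounds and blocking from the latter, and repeat the two
steps on increasing scales. For a Hermitian form $V$ acting on $X$, call the
least $v$ with $|V|\le v(1+H_X)$ its size on $X$. This is the norm of
$(1+H_X)^{-1/2}V(1+H_X)^{-1/2}$, and it does not grow when $X$ is enlarged.

Consider first a single $V$ of size $v$ on a rectangle $X$. Put $Y=X^+$,
$Z=Y^+$, and
\[
Q=H_Y^{-1}(1-P_Y)\,VP_Z\;,\qquad S=Q-Q^\dagger\;.
\]
By (i) we have $H_Y\ge1-P_Y$, so $\|(1+H_Y)^{1/2}Q\|\le2v$. If $B_x$ lies in $Z$
but not in $Y$, it misses $X$. Then $P_x$ commutes with $V$ and $H_Y$, and
$h_xQ=Qh_x=0$. If $B_x$ does not lie in $Z$, it misses $Y$, and $h_x$ commutes
with $Q$. Also $QH_Y=0$. It follows that
\begin{equation}
\|(1+H_{X'})^{1/2}\,S\,(1+H_{X'})^{-1/2}\|\le4v
\qquad\text{for every region } X'\supset Z\;,
\label{Sbound}
\end{equation}
and that $[H_0,Q]=(1-P_Y)VP_Z=(1-P_Z)VP_Z$. Applying (ii) to $P_XVP_X$ gives
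$P_ZVP_Z=\lambda P_Z$ with $|\lambda|\le v$. Hence
\begin{equation}
V+[S,H_0]=\lambda+W_Z\;,\qquad W_Z=(1-P_Z)(V-\lambda)(1-P_Z)\;,\qquad
|W_Z|\le3vH_Z\;.
\label{local}
\end{equation}

At stage $j$ we divide the torus into rectangular blocks $b$ with sides between
$\ell$ and $2\ell$, where $\ell=\nu^jr$ and $\nu$ is a large absolute constant.
We claim that the Hamiltonian is unitarily equivalent to
\begin{equation}
{\rm const}+H_0+\sum_ZW_Z+\sum_bV_b+\sum_{|x-y|>\ell}V^{(j)}_{xy}\;,
\label{stage}
\end{equation}
with three properties. Each $W_Z$ acts on a rectangle of diameter at most
$\ell$, and $|W_Z|\le w_ZH_Z$ with $\sum_{Z\ni x}w_Z\le\omega_j$ for every $x$.
Each $V_b$ has size at most $v_j$ on the cells within $2\ell$ of $b$. Each
$V^{(j)}_{xy}$ has size at most $2\epsilon e^{-|x-y|}$ on the cells within
$\ell$ of $x$ or $y$. At stage $0$ this holds with $\omega_0=0$ and
$v_0\le c\epsilon$. Here and below $c$ depends only on $r$.

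To go to the next stage, form $S_b$ from each $V_b$ and conjugate by the layered
product ${\cal U}=\prod_be^{S_b}$. Group $H_0$ and $\sum W_Z$ by blocks into
terms $h_b$ and $W_b$, of sizes at most $1$ and $\omega_j$. Each term meets only
a bounded number of the $e^{S_b}$, and spreads by a bounded multiple of $\ell$.
These bounds are the same on all scales, and they fix $\nu$. By
Eq.~(\ref{Sbound}), each commutator with an $S_b$ multiplies a size by at most
$8v_j$. Expanding the exponentials, we find that
\[
{\cal U}h_b\,{\cal U}^\dagger-h_b-\sum_{b'}[S_{b'},h_b]\;,\qquad
{\cal U}W_b\,{\cal U}^\dagger-W_b\;,\qquad
{\cal U}V_b\,{\cal U}^\dagger-V_b
\]
have sizes at most $cv_j^2$, $c\,\omega_jv_j$, and $cv_j^2$. Each new block
collects a bounded number of these remainders. The first order terms
$V_b+[S_b,H_0]$ become constants and new terms $W_Z$, by Eq.~(\ref{local}). The
size of each $V^{(j)}_{xy}$ grows by at most $e^{cv_j}$. Those with
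$|x-y|\le\nu\ell$ are absorbed in the new block containing $x$, where they add
at most $c\epsilon\ell^3e^{-\ell}$. Altogether
\begin{equation}
v_{j+1}\le c\,(\omega_j+v_j)\,v_j+c\,2^{-j}\epsilon\;,\qquad
\omega_{j+1}\le\omega_j+c\,v_j\;.
\end{equation}
For small $\epsilon$, induction gives $v_j\le4c\,2^{-j}\epsilon$ and
$\omega_j\le8c^2\epsilon\le\frac14$, since then $c(\omega_j+v_j)\le\frac14$. It
also gives $\prod_je^{cv_j}\le2$. This proves the claim.

We stop when $\ell$ reaches a fixed small fraction of $L$, so that (ii) is
available at every step. Only a bounded number of blocks is then left. The last
two sums in Eq.~(\ref{stage}) are bounded by $\delta(1+H_0)$, where
$\delta\le c\,2^{-j}+2\epsilon L^4e^{-\ell}$ falls as a power of $L$. Apart from
the constant, the Hamiltonian lies between $(\frac34-\delta)H_0-\delta$ and
$(\frac54+\delta)H_0+\delta$. By the min-max principle it has $d$ levels in
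$[-\delta,\delta]$ and no other level below $\frac34-2\delta$. For large $L$ the
gap is at least $\frac12$.

The threshold for $\epsilon$ involves neither the number of islands per cell nor
the four large energies. We may therefore fix $\epsilon$ first and construct the
array afterwards. The gap holds for every twist, and also when all $V_{xy}$ are
multiplied by a common factor between $0$ and $1$. These forms have a common
domain and depend continuously on the factor and on $\phi$, so the projector on
the lowest $d$ levels is continuous. As $U$ is continuous and periodic in
$\phi$, the array has the Chern number (\ref{chern}). By Eq.~(\ref{cap}) our
unit of energy is $2e^2/(q^2C_G)$, where $C_G$ is the capacitance of a grain to
ground. With Eq.~(\ref{kubo}) we have proved the following.

\emph{For any integers $p$ and $q\ge1$ there is a periodic array (\ref{array}),
with a physical capacitance matrix and junctions of bounded length, that has
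these properties for all large $L$. For every twist, its lowest $q^2$ levels lie
in an interval whose width falls as a power of $L$. All other levels, in every
charge sector, are higher by at least $e^2/(q^2C_G)$. Its Hall conductance is}
\begin{equation}
\sigma_H=\frac{2p}{q}\;\frac{4e^2}{h}\;.
\label{result}
\end{equation}
\emph{The same holds if every junction energy, junction phase, gate charge and
capacitance, including a capacitance across each junction, is changed
independently by less than a positive amount that does not depend on $L$.}

Equation~(\ref{kubo}) allows only rational values, and Eq.~(\ref{result}) gives
all of them. These include the series of Ref.~\cite{ao} and values outside it,
such as $2/5$. The symmetries noted there have exact counterparts for any gapped
array, as they do for small circuits~\cite{pumps}. Multiplication by
$e^{i\theta_a}$ shows that $\sigma_H$ has period $1$ in each $\bar n_a$. Complex
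conjugation in the charge basis reverses $A$, $\phi$ and the Chern number, so
$\sigma_H(\bar n,-A)=-\sigma_H(\bar n,A)$. Complex conjugation in the phase
basis gives $\sigma_H(-\bar n,A)=-\sigma_H(\bar n,A)$. Gate charges and magnetic
flux are thus both necessary. In the special case $q=1$ the ground state is
unique and $\sigma_H=2p\,(4e^2/h)$. This is the even series of Ref.~\cite{ao},
and it exhausts the values available to invertible phases of
bosons~\cite{even}.

We close with the energy scales and the limits of the result. The gap is set by
the charging energy of the grains, and the statement is one about zero
temperature. The construction needs $\Gamma\gg\Lambda\gg\Delta\gg\Omega\gg1$,
many islands per cell, crossing wires, and individually set fluxes. We have not
estimated these numbers or the tolerated disorder, and we do not propose the
circuit as a practical device. Its fractional states derive from the $Z_q$ toric
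code, so they differ from the Laughlin and composite fermion states of the same
conductance. Which plateaus occur in the uniform square array is not decided by
this work.

\end{document}
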